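\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A Short Proof of the Isothermal Limit]
{A Short Proof of the Isothermal Limit of Entropy Solutions
for Isentropic Gas Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the theorem of Chen, Huang, and Wang that bounded entropy
solutions of the isentropic Euler equations, with vacuum allowed, converge
strongly along a subsequence to an entropy solution of the isothermal Euler
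equations as $\gamma\to1$. We give a short proof that uses no compactness theorem
for either system. The isothermal entropies are obtained as limits of the
isentropic entropy kernel itself. The Young measure is then reduced to a Dirac
mass by applying Tartar's relation to a complex entropy of zero mean and its
conjugate. Only the general tools of compensated compactness are quoted. The proof
also extends the entropy inequalities of the limit from the parameter range
$|\xi|<\sqrt2-1$ to $|\xi|<1$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behavior of bounded entropy solutions of the one-dimensional
Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\partial_x m=0,\\[1mm]
\partial_t m+\partial_x\big(\frac{m^2}{\rho}+p(\rho)\big)=0,
\end{cases}
\qquad p(\rho)=\frac{\rho^\gamma}{\gamma},
\end{equation}
as the adiabatic exponent $\gamma$ decreases to $1$. Here $\rho\ge0$ is the
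density, $m$ is the momentum, and $u=\frac m\rho$ is the velocity away from the
vacuum. The gas is isentropic for $\gamma>1$ and isothermal for $\gamma=1$. The
Cauchy data
\begin{equation}\label{data}
(\rho,m)|_{t=0}=(\rho_0,m_0)(x)
\end{equation}
may be large and may contain the vacuum.

\smallskip
For $\gamma>1$, global $L^\infty$ solutions were constructed by DiPerna
\cite{DiPerna} for a sequence of exponents, by Ding-Chen-Luo \cite{DCL} and Chen
\cite{Chen} for $\gamma\le\frac53$, and by Lions-Perthame-Tadmor \cite{LPT} and
Lions-Perthame-Souganidis \cite{LPS} for the remaining exponents. Chen-LeFloch
\cite{CL} treated general pressure laws.

\smallskip
For $\gamma=1$, the $BV$ theory away from the vacuum goes back to Nishida
\cite{Nishida}. Solutions with vacuum were obtained by Huang-Wang \cite{HW} and by
LeFloch-Shelukhin \cite{LS}. In both papers the central step is the reduction of a
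Young measure. In \cite{HW}, Tartar's commutation relation is continued
analytically from the weak entropies to the strong ones. In \cite{LS}, an entropy
kernel is constructed, and regularized products of its singular parts are analyzed.

\smallskip
The limit $\gamma\to1$ was studied for $BV$ solutions without vacuum by
Nishida-Smoller \cite{NS} and Chen-Christoforou-Zhang \cite{CCZ}. For $L^\infty$
solutions with vacuum, it was established by Chen-Huang-Wang
\cite[Theorem 2.3]{CHW}, and theirs is the only earlier proof known to us. It has
three parts: a uniform estimate of the kinetic dissipation measures; an
approximation of the isothermal entropies $\eta_\xi$, $|\xi|<\sqrt2-1$, by
isentropic ones through Laplace's method; and an appeal to the compactness theorem
of \cite{HW}, in a form adapted to small $\xi$.

\smallskip
Our aim is a shorter proof that does not depend on that compactness theorem. We
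keep the plan of \cite{CHW}, which is to approximate $\eta_\xi$ by isentropic
entropies and then use compensated compactness. The three parts are replaced as
follows.
\begin{itemize}
\item The approximating entropies are convex, so their dissipation has a sign, and
Murat's lemma \cite{Murat81} gives the $H^{-1}$--compactness at once. No estimate
of the kinetic measures is needed.

\item After rescaling, the isentropic entropy kernel at the point $\xi$ converges
to $\eta_\xi$. It therefore suffices to integrate the kernel against a convex
function that concentrates the integral at $\xi$. A truncated cubic does this for
every $|\xi|<1$.

\item If a complex entropy $\eta$ with flux $q$ has zero mean for the Young
measure, then Tartar's relation says that ${\rm Im}(q\bar\eta)$ has zero mean.
We take for $\eta$ a combination of two entropies oscillating at the same high
frequency $n$. Then $n\,{\rm Im}(q\bar\eta)$ tends to a nonnegative function that
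vanishes only at the vacuum and on one level set of a Riemann invariant. This
reduces the Young measure in less than a page.
\end{itemize}
The family $\eta_\xi$ and the idea of continuing Tartar's relation to complex
$\xi$ are due to Huang-Wang \cite{HW}. Exponential entropies with a large parameter
were introduced by Lax \cite{Lax} and applied to Young measures by DiPerna
\cite{DiPerna0}. We have not found the kernel limit or the zero-mean argument in
the literature.

\smallskip
In \S 2, we fix the notation, recall three general tools, and state the main
theorem. The short \S 3 describes the compact set in which all the solutions take
their values. The approximation of the entropy pairs is carried out in \S 4, and
the reduction of the Young measure in \S 5. The main theorem is deduced in \S 6.

\section{Entropy Solutions and the Main Theorem}

Let $\theta=\frac{\gamma-1}{2}\in[0,1)$, $U=(\rho,m)$, and
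$\R^2_+=[0,\infty)\times\R$. System \eqref{euler} reads
\begin{equation}\label{system}
\partial_tU+\partial_xF^{(\theta)}(U)=0,\qquad
F^{(\theta)}(U)=\big(\rho u,\ \rho u^2+p^{(\theta)}(\rho)\big),\qquad
p^{(\theta)}(\rho)=\frac{\rho^{2\theta+1}}{2\theta+1}.
\end{equation}
The mechanical energy and its flux are
\[
\eta_*^{(\theta)}=\frac12\rho u^2+\rho e^{(\theta)}(\rho),\qquad
q_*^{(\theta)}=u\big(\eta_*^{(\theta)}+p^{(\theta)}(\rho)\big),\qquad
e^{(\theta)}(\rho)=\int_1^\rho\frac{p^{(\theta)}(\tau)}{\tau^2}\,\dd\tau.
\]
The vacuum is the single state $U=0$. All fluxes and entropies in this paper are
defined to be zero there.

\begin{definition}\label{def}
A function $U\in L^\infty(\R^2_+)$ is an \emph{entropy solution of system
\eqref{system}} if \eqref{system} and
$\partial_t\eta_*^{(\theta)}(U)+\partial_xq_*^{(\theta)}(U)\le0$ hold in the sense
of distributions for $t>0$. It is an \emph{entropy solution with initial data
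$U_0$} if, for all nonnegative $\phi\in C_0^\infty(\R^2_+)$,
\begin{align}
&\int_{\R^2_+}\big(U\partial_t\phi+F^{(\theta)}(U)\partial_x\phi\big)\,\dd x\dd t
+\int_\R U_0(x)\phi(0,x)\,\dd x=0,\label{weak}\\
&\int_{\R^2_+}\big(\eta_*^{(\theta)}(U)\partial_t\phi
+q_*^{(\theta)}(U)\partial_x\phi\big)\,\dd x\dd t
+\int_\R E_0(x)\phi(0,x)\,\dd x\ge0,\label{energy}
\end{align}
where $E_0=\eta_*^{(\theta)}(U_0)$.
\end{definition}

Throughout, $w_0>0$ is a fixed constant, and $[y]_+=\max(y,0)$.

\subsection{Isentropic case}
For $\theta\in(0,1)$, put $\lambda=\frac{1-\theta}{2\theta}$ and
\[
\chi^{(\theta)}(U;\sigma)=\big[\rho^{2\theta}-(\sigma-\theta u)^2\big]_+^{\lambda}.
\]
Up to a positive constant, this is the weak entropy kernel of \cite{LPT}, with the
usual kinetic variable $s$ replaced by $\sigma=\theta s$. Each $\psi\in C^2(\R)$
generates the weak entropy pair
\begin{equation}\label{pair}
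(\eta^{(\theta)},q^{(\theta)})(U;\psi)
=\int_\R\big(1,\ \sigma+(1-\theta)u\big)\,
\chi^{(\theta)}(U;\sigma)\,\psi(\sigma)\,\dd\sigma .
\end{equation}
The entropy solutions given by the existence theory (see \cite{LPS,LPT} and
\cite[Theorem 2.1]{CHW}) satisfy the kinetic formulation
\[
\partial_t\chi^{(\theta)}+\partial_x\big((\sigma+(1-\theta)u)\chi^{(\theta)}\big)
=\partial_{\sigma\sigma}D^{(\theta)},
\]
where $D^{(\theta)}$ is a nonpositive measure with bounded support in $\sigma$.
Testing with $\psi$ gives
\begin{equation}\label{ineq}
\partial_t\eta^{(\theta)}(U;\psi)+\partial_xq^{(\theta)}(U;\psi)\le0
\qquad\mbox{for every convex $\psi\in C^2(\R)$}.
\end{equation}
These solutions also take their values in the invariant region
\begin{equation}\label{region}
K_\theta=\Big\{U:\ \rho>0,\ \ |u|+\frac{\rho^\theta-1}{\theta}\le w_0\Big\}\cup\{0\}
\end{equation}
whenever their initial data do.

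\subsection{Isothermal case}
For $\theta=0$, we use the Riemann invariants $w=\ln\rho+u$ and $z=\ln\rho-u$, and
the region
\[
K_0=\{U:\ \rho>0,\ \ w\le w_0,\ \ z\le w_0\}\cup\{0\}.
\]
The weak entropy pairs of Huang-Wang \cite{HW} are
\begin{equation}\label{xi}
\eta_\xi(U)=\exp\Big(\frac{\ln\rho+\xi u}{1-\xi^2}\Big),\qquad
q_\xi(U)=(u+\xi)\,\eta_\xi(U).
\end{equation}
We let $\xi$ range over the complex unit disk $\D$. The map
$\xi\mapsto k=\frac{1+\xi}{1-\xi}$ takes $\D$ onto the half-plane
$\{{\rm Re}\,k>0\}$. The exponent in \eqref{xi} is
$\frac{w}{2(1-\xi)}+\frac{z}{2(1+\xi)}=\frac{1+k}{4}w+\frac{1+k^{-1}}{4}z$, so that
\begin{equation}\label{kform}
\eta_\xi=\sqrt\rho\,\exp\Big(\frac{kw+k^{-1}z}{4}\Big).
\end{equation}

\subsection{Compensated compactness}
Our proof quotes only the following three classical facts, none of which is
specific to gas dynamics; see also \cite[Chapter XVII]{Dafermos}. Let
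$\Omega=(0,\infty)\times\R$.
\begin{itemize}
\item[(A)] \emph{Young measures} \cite{Tartar}. Let $U_n$ be measurable functions
on $\Omega$ with values in a compact set $K\subset\R^2$. Then there are a
subsequence and probability measures $\nu_{t,x}$ on $K$ such that
$f(U_n)\to\int f\,\dd\nu_{t,x}$ weakly-$*$ in $L^\infty$ for every $f\in C(K)$. If
$\nu_{t,x}=\delta_{U(t,x)}$ a.e., then $U_n\to U$ in $L^r$ on bounded subsets of
$\Omega$ for all $r\in[1,\infty)$.

\item[(B)] \emph{Murat's lemma} \cite{Murat81}. If $(a_n,b_n)$ is bounded in
$L^\infty(\Omega)$ and $\partial_ta_n+\partial_xb_n\le0$, then
$\partial_ta_n+\partial_xb_n$ is precompact in $H^{-1}_{\rm loc}(\Omega)$.

\item[(C)] \emph{Div-curl lemma} \cite{Murat78,Tartar}. Let $(a_n,b_n)\to(a,b)$ and
$(a_n',b_n')\to(a',b')$ weakly-$*$ in $L^\infty(\Omega)$. If
$\partial_ta_n+\partial_xb_n$ and $\partial_ta_n'+\partial_xb_n'$ are precompact
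in $H^{-1}_{\rm loc}(\Omega)$, then $b_na_n'-a_nb_n'\to ba'-ab'$ in the sense of
distributions.
\end{itemize}
To obtain (B) from its usual form, test with a cut-off function. This shows that
$\partial_ta_n+\partial_xb_n$ is locally bounded as a sequence of measures, and it
is clearly bounded in $W^{-1,\infty}$.

\subsection{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
For small $\theta>0$, let $U^{(\theta)}$ be an entropy solution of \eqref{system}
with initial data $U_0^{(\theta)}$. Assume that $U^{(\theta)}$ satisfies
\eqref{ineq}, and that $U_0^{(\theta)}$ and $U^{(\theta)}$ take values in
$K_\theta$ a.e., with $w_0$ independent of $\theta$. Then every sequence
$\theta\to0$ has a subsequence along which the following statements hold.
\begin{enumerate}
\item[(i)] $U^{(\theta)}\to U=(\rho,m)$ a.e.\ and in $L^r_{\rm loc}(\R^2_+)$ for all
$r\in[1,\infty)$, and
\[
0\le\rho\le e^{w_0},\qquad |m|\le\rho\,(w_0-\ln\rho)\le\rho\,(|\ln\rho|+w_0)
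\qquad\mbox{a.e.}
\]
\item[(ii)] $U$ is an entropy solution of system \eqref{system} with $\theta=0$.
\item[(iii)] For every $\xi\in(-1,1)$,
$\partial_t\eta_\xi(U)+\partial_xq_\xi(U)\le0$ in the sense of distributions. The
same inequality holds for the pair $\int_{-1}^1(\eta_\xi,q_\xi)\psi(\xi)\,\dd\xi$
whenever $0\le\psi\in L^\infty(\R)$ and ${\rm supp}\,\psi\Subset(-1,1)$.
\item[(iv)] $U$ satisfies \eqref{weak}--\eqref{energy} with $\theta=0$, where $U_0$
and $E_0$ are the weak-$*$ limits of $U_0^{(\theta)}$ and
$\eta_*^{(\theta)}(U_0^{(\theta)})$. If $U_0^{(\theta)}\to U_0$ a.e., then
$E_0=\eta_*^{(0)}(U_0)$, so that $U$ is an entropy solution with initial data $U_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \S 2.1, the solutions considered in \cite[Theorem 2.3]{CHW} satisfy our
hypotheses. That theorem consists of (i)--(iii), with $(-1,1)$ replaced by
$(1-\sqrt2,\sqrt2-1)$. It assumes no convergence of the data and specifies no
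initial data for the limit, and its energy inequality is derived in the sense of
distributions. We have added (iv) to record what happens at $t=0$. If the data
converge only weakly, we do not assert that $E_0$ can be replaced by
$\eta_*^{(0)}(U_0)$.
\end{remark}

\section{Uniform Bounds near the Vacuum}

Since $\ln\rho\le\frac{\rho^\theta-1}{\theta}$, we have, as in \cite[\S 3]{CHW},
\begin{equation}\label{inclusion}
K_\theta\subset K_0=\big\{0\le\rho\le e^{w_0},\ |m|\le\rho\,(w_0-\ln\rho)\big\}.
\end{equation}
The set $K_0$ is compact, although $u$ is unbounded on it.

\begin{lemma}[Continuity up to the Vacuum]\label{cont}
The functions $F^{(\theta)}$, $\eta_*^{(\theta)}$, and $q_*^{(\theta)}$ are
continuous in $(\theta,U)\in[0,1)\times K_0$. In particular, they converge
uniformly on $K_0$ as $\theta\to0$. The functions $\eta_\xi$ and $q_\xi$ are
continuous in $(\xi,U)\in\D\times K_0$ and holomorphic in $\xi$.
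\end{lemma}

\begin{proof}
Only continuity at $U=0$ requires an argument. For $U\in K_0$ with $0<\rho\le1$,
we have $|u|\le w_0+|\ln\rho|$, $p^{(\theta)}\le\rho$, and
$|e^{(\theta)}|\le|\ln\rho|$. Hence the first three functions are
$O\big(\rho(1+|\ln\rho|)^3\big)$, uniformly in $\theta$. Next, $k$ and $k^{-1}$
have positive real parts, so \eqref{kform} gives
\begin{equation}\label{bound}
|\eta_\xi|\le\sqrt\rho\,\exp\Big(\frac{w_0}{4}\,{\rm Re}\,(k+k^{-1})\Big)
\qquad\mbox{on $K_0$}.
\end{equation}
Thus $\eta_\xi$ and $q_\xi$ are $O\big(\sqrt\rho\,(1+|\ln\rho|)\big)$, locally
uniformly in $\xi$.
\end{proof}

\section{Approximation of $(\eta_\xi,q_\xi)$ by Isentropic Entropy Pairs}

For $\rho>0$ and $\xi\in(-1,1)$, we have, as $\theta\to0$,
\[
\frac{\chi^{(\theta)}(U;\xi)}{(1-\xi^2)^\lambda}
=\Big(1+2\theta\,\frac{\ln\rho+\xi u}{1-\xi^2}+O(\theta^2)\Big)^{\frac{1-\theta}{2\theta}}
\longrightarrow\eta_\xi(U),
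\qquad \xi+(1-\theta)u\longrightarrow u+\xi .
\]
This suggests choosing $\psi$ so that the integral \eqref{pair} concentrates at
$\sigma=\xi$.

\begin{proposition}[Approximation by Convex Entropies]\label{approx}
For each $\xi\in(-1,1)$, there are convex functions $\psi_\theta\in C^2(\R)$ such
that the pairs
$(\eta_\xi^{(\theta)},q_\xi^{(\theta)}):=(\eta^{(\theta)},q^{(\theta)})(\,\cdot\,;\psi_\theta)$
satisfy
\begin{equation}\label{unif}
\sup_{K_\theta}\Big(\big|\eta_\xi^{(\theta)}-\eta_\xi\big|
+\big|q_\xi^{(\theta)}-q_\xi\big|\Big)\longrightarrow0
\qquad\mbox{as $\theta\to0$}.
\end{equation}
\end{proposition}

\begin{proof}
The reflection $(u,\sigma,\xi)\mapsto(-u,-\sigma,-\xi)$ allows us to assume that
$\xi\ge0$. The argument has three steps.

\smallskip
1. \emph{Choice of $\psi_\theta$.} Let $M=1+\theta w_0$, and define
\[
\psi_\theta(\sigma)=\frac{e^{\frac{w_0}{1-\xi^2}}}{Z_\theta}\,[\sigma-\xi]_+^3,
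\qquad
\dd\mu_\theta=\frac1{Z_\theta}\,[\sigma-\xi]_+^3\,[M^2-\sigma^2]_+^\lambda\,\dd\sigma,
\]
where $Z_\theta>0$ makes $\mu_\theta$ a probability measure on $[\xi,M)$. The
function $M^2-\sigma^2$ decreases on this interval. For
$0<\varepsilon<\frac{1-\xi}2$, comparing the masses of $[\xi+2\varepsilon,M)$ and
$[\xi,\xi+\varepsilon]$ therefore gives
\begin{equation}\label{conc}
\mu_\theta\big([\xi+2\varepsilon,M)\big)
\le\frac{M^4}{\varepsilon^4}
\Big(\frac{M^2-(\xi+2\varepsilon)^2}{M^2-(\xi+\varepsilon)^2}\Big)^{\lambda}
\longrightarrow0\qquad\mbox{as $\theta\to0$},
\end{equation}
because $M\to1$ and $\lambda\to\infty$.

\smallskip
2. \emph{Factorization of the kernel.} For $U\in K_\theta\setminus\{0\}$, put
$h=w_0-\frac{\rho^\theta-1}{\theta}$. Then $|u|\le h$, $\rho^\theta=M-\theta h$, and
\[
\rho^{2\theta}-(\sigma-\theta u)^2
=\big(M-\sigma-\theta(h-u)\big)\big(M+\sigma-\theta(h+u)\big).
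\]
The two factors have sum $2\rho^\theta$, so they are never both negative. Hence
$\chi^{(\theta)}=0$ for $|\sigma|\ge M$, and
$\chi^{(\theta)}=(M^2-\sigma^2)^\lambda X_\theta$ for $|\sigma|<M$, where
\[
X_\theta(U;\sigma)=\Big[1-\theta\,\frac{h-u}{M-\sigma}\Big]_+^\lambda
\Big[1-\theta\,\frac{h+u}{M+\sigma}\Big]_+^\lambda .
\]
Consequently,
\begin{equation}\label{average}
(\eta_\xi^{(\theta)},q_\xi^{(\theta)})(U)
=e^{\frac{w_0}{1-\xi^2}}\int\big(1,\ \sigma+(1-\theta)u\big)\,
X_\theta(U;\sigma)\,\dd\mu_\theta(\sigma).
\end{equation}
The inequalities $[1-y]_+\le e^{-y}$ and $0<M\pm\sigma<2M$ give
$X_\theta\le e^{-\lambda\theta h/M}$. Since $\lambda\theta/M\to\frac12$, both
components of the integrand in \eqref{average} are bounded in absolute value by
\begin{equation}\label{decay}
(2+h)\,e^{-h/4}
\end{equation}
for all small $\theta$, uniformly in $U$ and $\sigma$.

\smallskip
3. \emph{Passage to the limit.} Both pairs in \eqref{unif} vanish at the vacuum,
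and $(\eta_\xi,q_\xi)$ is continuous on the compact set $K_0\supset K_\theta$. It
is therefore enough to show that \eqref{average}, evaluated at $(\theta_n,U_n)$,
tends to $(\eta_\xi,q_\xi)(U)$ whenever $\theta_n\to0$,
$U_n\in K_{\theta_n}\setminus\{0\}$, and $U_n\to U\in K_0$.

Suppose that $U=0$. For each $\delta>0$, we eventually have $\rho_n\le\delta$, so
$\liminf h_n\ge w_0-\ln\delta$. Thus $h_n\to\infty$, and \eqref{average} tends to
zero by \eqref{decay}.

Suppose that $U\ne0$. Then $u_n\to u$ and $h_n\to h:=w_0-\ln\rho$. Since
$\lambda\theta\to\frac12$, we have, uniformly for $\sigma$ near $\xi$,
\[
X_{\theta_n}(U_n;\sigma)\longrightarrow
\exp\Big(-\frac{h-u}{2(1-\sigma)}-\frac{h+u}{2(1+\sigma)}\Big)
=e^{-\frac{w_0}{1-\sigma^2}}\,\eta_\sigma(U).
\]
The integrands are uniformly bounded by \eqref{decay}, and the measures
$\mu_{\theta_n}$ concentrate at $\xi$ by \eqref{conc}. Hence \eqref{average} tends
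to $(1,\xi+u)\,\eta_\xi(U)$, as required.
\end{proof}

\section{Reduction of the Young Measure}

In this section, $\nu$ is a probability measure on $K_0$, and
$\la f\ra=\int f\,\dd\nu$.

\begin{proposition}[Reduction to a Dirac Mass]\label{reduction}
Suppose that
\begin{equation}\label{tartar}
\la q_\xi\eta_\zeta-\eta_\xi q_\zeta\ra
=\la q_\xi\ra\la\eta_\zeta\ra-\la\eta_\xi\ra\la q_\zeta\ra
\end{equation}
for all rational $\xi,\zeta$ in some nonempty open subinterval of $(-1,1)$. Then
$\nu$ is a Dirac mass.
\end{proposition}

\begin{proof}
1. \emph{Complex parameters.} By Lemma \ref{cont}, both sides of \eqref{tartar} are
holomorphic in $\xi\in\D$ and in $\zeta\in\D$. The identity theorem, applied to one
variable at a time, extends \eqref{tartar} to all $\xi,\zeta\in\D$. Note that
\[
q_\xi\eta_\zeta-\eta_\xi q_\zeta=(\xi-\zeta)\,\eta_\xi\eta_\zeta,\qquad
\overline{\eta_\zeta}=\eta_{\bar\zeta},\qquad\overline{q_\zeta}=q_{\bar\zeta}.
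\]

\smallskip
2. \emph{An entropy of zero mean.} For $n\in\mathbb N$ and $j=1,2$, let
\[
k_j=4j+in,\qquad \xi_j=\frac{k_j-1}{k_j+1}=1-\frac{2}{k_j+1}\in\D .
\]
One linear equation in two unknowns has a nonzero solution. We can thus choose a
unit vector $c^n=(c_1^n,c_2^n)\in\C^2$ such that the pair
$(\eta,q)=\sum_jc_j^n(\eta_{\xi_j},q_{\xi_j})$ satisfies $\la\eta\ra=0$. By
\eqref{tartar} and bilinearity,
\begin{equation}\label{zero}
\sum_{j,l=1}^2c_j^n\,\overline{c_l^n}\,(\xi_j-\overline{\xi_l})\,
\la\eta_{\xi_j}\overline{\eta_{\xi_l}}\ra
=\la q\bar\eta-\eta\bar q\ra
=\la q\ra\overline{\la\eta\ra}-\la\eta\ra\overline{\la q\ra}=0 .
\end{equation}

Now let $n\to\infty$ along a subsequence for which $c^n$ converges to a unit vector
$(c_1,c_2)$. We have $n(\xi_j-1)\to2i$, and so $n(\xi_j-\overline{\xi_l})\to4i$.
The oscillating factors $e^{\pm inw/4}$ cancel in the products: by \eqref{kform},
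\[
\eta_{\xi_j}\overline{\eta_{\xi_l}}
=\rho\,\exp\Big((j+l)w+\frac z4\Big(\frac1{k_j}+\frac1{\overline{k_l}}\Big)\Big)
\longrightarrow\rho\,e^{(j+l)w}\qquad\mbox{at every point with $\rho>0$}.
\]
These products vanish at the vacuum. They are bounded on $K_0$ uniformly in $n$ by
\eqref{bound}, since ${\rm Re}\,(k_j+k_j^{-1})\le9$. Multiplying \eqref{zero} by
$\frac n{4i}$ and using dominated convergence, we find that
\[
\int_{\{\rho>0\}}\rho\,\big|c_1e^{w}+c_2e^{2w}\big|^2\,\dd\nu=0 .
\]
The equation $c_1+c_2e^w=0$ has at most one real root. Therefore, $w$ is constant
$\nu$--a.e.\ on $\{\rho>0\}$.

\smallskip
3. \emph{Conclusion.} Replacing $\xi_j$ by $-\xi_j$ replaces $k_j$ by $k_j^{-1}$.
In Step 2, this exchanges $w$ with $z$ and changes $4i$ to $-4i$. Hence $z$ is also
constant $\nu$--a.e.\ on $\{\rho>0\}$. It follows that
$\nu=a\,\delta_{U_*}+(1-a)\,\delta_0$ for some $U_*\ne0$ and $a\in[0,1]$. For
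$\xi\ne\zeta$, relation \eqref{tartar} becomes
$(a-a^2)(\xi-\zeta)\,\eta_\xi(U_*)\eta_\zeta(U_*)=0$. Thus $a=0$ or $a=1$.
\end{proof}

\begin{remark}
Combined with (A) and (C), Proposition \ref{reduction} also proves the compactness
theorem of \cite{HW}, including the version for small $\xi$ that is stated in
\cite[Theorem 2.2]{CHW}.
\end{remark}

\section{Proof of the Main Theorem}

1. \emph{Tartar's relation.} By \eqref{inclusion}, all the functions $U^{(\theta)}$
take values in the compact set $K_0$. Pass to a subsequence that generates Young
measures $\nu_{t,x}$ on $K_0$, as in (A). For $\xi\in(-1,1)$, consider the pairs
$(\eta_\xi^{(\theta)},q_\xi^{(\theta)})(U^{(\theta)})$ of Proposition \ref{approx}.
By \eqref{unif},
\begin{equation}\label{close}
(\eta_\xi^{(\theta)},q_\xi^{(\theta)})(U^{(\theta)})
-(\eta_\xi,q_\xi)(U^{(\theta)})\longrightarrow0\qquad\mbox{in $L^\infty(\R^2_+)$}.
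\end{equation}
In particular, these pairs are uniformly bounded and converge weakly-$*$ to
$\int(\eta_\xi,q_\xi)\,\dd\nu_{t,x}$. Since $\psi_\theta$ is convex, \eqref{ineq}
gives
\begin{equation}\label{sign}
\partial_t\eta_\xi^{(\theta)}(U^{(\theta)})
+\partial_xq_\xi^{(\theta)}(U^{(\theta)})\le0 .
\end{equation}
By (B), the left-hand side is precompact in $H^{-1}_{\rm loc}(\Omega)$. Apply (C)
to the pairs with parameters $\xi$ and $\zeta$, and use \eqref{close} to identify
the weak limit of the products. This shows that $\nu_{t,x}$ satisfies
\eqref{tartar} for a.e.\ $(t,x)$. One null set serves for all rational
$\xi,\zeta\in(-1,1)$.

\smallskip
2. \emph{Strong convergence.} By Proposition \ref{reduction},
$\nu_{t,x}=\delta_{U(t,x)}$ with $U(t,x)\in K_0$ for a.e.\ $(t,x)$. Hence
$U^{(\theta)}\to U$ in $L^r_{\rm loc}(\R^2_+)$ for all $r\in[1,\infty)$, and a.e.\
along a further subsequence. Together with \eqref{inclusion}, this proves (i).

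\smallskip
3. \emph{The limit equations.} By Lemma \ref{cont},
$(F^{(\theta)},\eta_*^{(\theta)},q_*^{(\theta)})(U^{(\theta)})$ converges boundedly
a.e.\ to $(F^{(0)},\eta_*^{(0)},q_*^{(0)})(U)$. By the same lemma,
$U_0^{(\theta)}$ and $\eta_*^{(\theta)}(U_0^{(\theta)})$ are uniformly bounded, so
we may assume that they have weak-$*$ limits $U_0$ and $E_0$. Moreover,
$E_0=\eta_*^{(0)}(U_0)$ if the data converge a.e. Letting $\theta\to0$ in
\eqref{weak}--\eqref{energy} proves (iv), and test functions supported in $t>0$
give (ii).

Finally, for each $\xi\in(-1,1)$, it follows from \eqref{close} that
$(\eta_\xi^{(\theta)},q_\xi^{(\theta)})(U^{(\theta)})$ converges boundedly a.e.\ to
$(\eta_\xi,q_\xi)(U)$. Letting $\theta\to0$ in \eqref{sign} yields the first
inequality in (iii). The second follows by integrating it against $\psi(\xi)$.
Fubini's theorem applies because $(\eta_\xi,q_\xi)$ is bounded on
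${\rm supp}\,\psi\times K_0$. \qed

\begin{thebibliography}{99}

\bibitem{Chen} G.-Q. Chen,
Convergence of the Lax-Friedrichs scheme for isentropic gas dynamics (III),
\emph{Acta Math. Sci.} \textbf{6} (1986), 75--120.

\bibitem{CCZ} G.-Q. Chen, C. Christoforou, and Y. Zhang,
Continuous dependence of entropy solutions to the Euler equations on the adiabatic
exponent and Mach number,
\emph{Arch. Ration. Mech. Anal.} \textbf{189} (2008), 97--130.

\bibitem{CHW} G.-Q. G. Chen, F.-M. Huang, and T.-Y. Wang,
Isothermal limit of entropy solutions of the Euler equations for isentropic gas
dynamics, arXiv:2202.02235.

\bibitem{CL} G.-Q. Chen and P. G. LeFloch,
Compressible Euler equations with general pressure law,
\emph{Arch. Ration. Mech. Anal.} \textbf{153} (2000), 221--259.

\bibitem{Dafermos} C. M. Dafermos,
\emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed.,
Springer, Berlin, 2016.

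\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo,
Convergence of the Lax-Friedrichs scheme for isentropic gas dynamics (I)--(II),
\emph{Acta Math. Sci.} \textbf{5} (1985), 415--432, 433--472.

\bibitem{DiPerna0} R. J. DiPerna,
Convergence of approximate solutions to conservation laws,
\emph{Arch. Ration. Mech. Anal.} \textbf{82} (1983), 27--70.

\bibitem{DiPerna} R. J. DiPerna,
Convergence of the viscosity method for isentropic gas dynamics,
\emph{Comm. Math. Phys.} \textbf{91} (1983), 1--30.

\bibitem{HW} F.-M. Huang and Z. Wang,
Convergence of viscosity solutions for isothermal gas dynamics,
\emph{SIAM J. Math. Anal.} \textbf{34} (2002), 595--610.

\bibitem{Lax} P. D. Lax,
Shock waves and entropy, in \emph{Contributions to Nonlinear Functional Analysis},
Academic Press, New York, 1971, 603--634.

\bibitem{LS} P. G. LeFloch and V. Shelukhin,
Symmetries and global solvability of the isothermal gas dynamics equations,
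\emph{Arch. Ration. Mech. Anal.} \textbf{175} (2005), 389--430.

\bibitem{LPS} P.-L. Lions, B. Perthame, and P. E. Souganidis,
Existence and stability of entropy solutions for the hyperbolic systems of
isentropic gas dynamics in Eulerian and Lagrangian coordinates,
\emph{Comm. Pure Appl. Math.} \textbf{49} (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor,
Kinetic formulation of the isentropic gas dynamics and $p$-systems,
\emph{Comm. Math. Phys.} \textbf{163} (1994), 415--431.

\bibitem{Murat78} F. Murat,
Compacit\'e par compensation,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{5} (1978), 489--507.

\bibitem{Murat81} F. Murat,
L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout
$q<2$, \emph{J. Math. Pures Appl.} \textbf{60} (1981), 309--322.

\bibitem{Nishida} T. Nishida,
Global solution for an initial boundary value problem of a quasilinear hyperbolic
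system, \emph{Proc. Japan Acad.} \textbf{44} (1968), 642--646.

\bibitem{NS} T. Nishida and J. A. Smoller,
Solutions in the large for some nonlinear hyperbolic conservation laws,
\emph{Comm. Pure Appl. Math.} \textbf{26} (1973), 183--200.

\bibitem{Tartar} L. Tartar,
Compensated compactness and applications to partial differential equations, in
\emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV},
Res. Notes in Math. \textbf{39}, Pitman, Boston, 1979, 136--212.

\end{thebibliography}

\end{document}
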